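\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Tl}{T_{\rm l}}
\newcommand{\Tr}{T_{\rm r}}
\newcommand{\al}{a_{\rm l}}
\newcommand{\ar}{a_{\rm r}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathbf N}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The classification of the reflectionless potentials\\ for the third-order equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All reflectionless Schwartz potentials for $\psi'''+Q\psi'+P\psi=k^3\psi$ are determined, with no assumption on the number, locations, or multiplicities of the poles of the transmission coefficients. Each pair $(Q,P)$ is given by a Wronskian formula in terms of finitely many principal parts, which replace the bound-state dependency constants. The reductions leading to the Sawada--Kotera, Kaup--Kupershmidt, and modified bad Boussinesq equations are characterized, and the selfadjoint potentials are parametrized freely. A necessary and sufficient condition is found for a real reflectionless potential to stay bounded under the Sawada--Kotera hierarchy. It yields globally bounded real solutions with any number of poles of any multiplicities.
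\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{1.1}
L\psi=\lambda\psi,\qquad L:=D^3+QD+P,\qquad \lambda:=k^3,\qquad x\in\mathbb R,
\end{equation}
where $D:=d/dx$ and the complex-valued potentials $Q$ and $P$ are Schwartz functions. Two flows of the form $L_t=AL-LA$ concern us. The first has
\begin{equation}\label{1.2}
A=9D^5+15QD^3+15(P+Q')D^2+(15P'+10Q''+5Q^2)D+10(P''+QP).
\end{equation}
For $P=0$ or $P=Q'$ it is the Sawada--Kotera equation
\begin{equation}\label{1.3}
Q_t+Q_{xxxxx}+5Q_xQ_{xx}+5QQ_{xxx}+5Q^2Q_x=0,
\end{equation}
and for $P=Q'/2$ it is the Kaup--Kupershmidt equation. The second has
\begin{equation}\label{1.4}
A=3iD^2+2iQ.
\end{equation}
When $Q=-2q$ is real and $\re P=Q'/2$, it yields the modified bad Boussinesq equation
\begin{equation}\label{1.5}
q_{tt}+12(q^2)_{xx}-3q_{xxxx}=0.
\end{equation}

The scattering theory for \eqref{1.1} goes back to Kaup \cite{K} and to Deift, Tomei, and Trubowitz \cite{DTT}. Aktosun, Choque-Rivero, Toledo, and Unlu \cite{ACTU} constructed reflectionless potentials from a prescribed transmission coefficient with simple poles and one dependency constant per pole. They related those potentials to Hirota's solitons \cite{H} and left multiple poles for later work. The construction was developed for \eqref{1.3} in \cite{ACTU2,AETU} and for the Kaup--Kupershmidt equation in \cite{AEU}. Hao and Ji \cite{HJ} obtained regular breathers and soliton--breather solutions to \eqref{1.3} from finite symmetry transformations. Huang and Tian \cite{HT} analyzed the long-time behavior for \eqref{1.3}, assuming that the poles are simple and that the associated reflectionless model is solvable and bounded.

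These works do not say which reflectionless potentials exist, or which spectra give nonsingular real solutions. For the Schr\"odinger equation the classical answer is due to Kay and Moses \cite{KM}. We prove the following for \eqref{1.1}.
\begin{enumerate}
\item[(a)] The reflectionless potentials correspond bijectively to explicit finite data sets whose Wronskian has no real zeros. We find all transmission coefficients that occur and the structure of each isospectral set (Theorem~\ref{t4.2}).
\item[(b)] Each of the reductions $P=0$, $P=Q'$, $P=Q'/2$ is equivalent to one closed-form relation, valid for all numbers of poles and all multiplicities (Theorem~\ref{t5.1}). In the selfadjoint case the data are free parameters, with no condition on the Wronskian (Theorem~\ref{t5.2}).
\item[(c)] A real reflectionless potential with $P=0$ stays bounded under the Sawada--Kotera hierarchy exactly when its data have a specified form and a certain finite-dimensional space of rational functions has no nonzero nonnegative element (Theorem~\ref{t6.1}).
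\end{enumerate}

Several of our tools are known. Beals, Deift, and Tomei \cite{BDT} treated generic potentials for operators of any order and used a vanishing lemma in the selfadjoint case. Deift and Zhou \cite{DZ} handled nongeneric potentials by augmenting the Riemann--Hilbert contour. Triangular factors describing multiple poles of first-order systems appear in the work of Sattinger and Zurkowski \cite{SZ}. The Wronskian construction is standard \cite{SW}. The duality behind the reductions, including the use of the product $\psi(k)\psi(-k)$, comes from the BKP and CKP theory \cite{DJKM}. What we add is the proof that the resulting list is complete, together with the exact regularity conditions.

The paper is arranged as follows. In Section~2 we show that reflectionless scattering data are rational. In Section~3 we introduce the dependency data, and in Section~4 we solve the inverse problem. Section~5 treats the reductions and the selfadjoint case. Section~6 is devoted to the real solutions to \eqref{1.3}.

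\section{The direct scattering problem}

In this section we fix our notation and determine the $k$-dependence of the Jost solutions in the reflectionless case. An asterisk denotes complex conjugation, and $z:=e^{2\pi i/3}$. We let $\Omega_1:=\{2\pi/3<\arg k<4\pi/3\}$ and $\Omega_3:=-\Omega_1$, and we call the two remaining open sectors $\Omega_2$ and $\Omega_4$.

For $\lambda\ne0$ we list the cube roots $\mu_1,\mu_2,\mu_3$ of $\lambda$ by increasing real part. Ties occur only for real $\lambda$ and are broken by increasing imaginary part. Then $\mu_1\in\overline{\Omega_1}$, $\mu_3\in\overline{\Omega_3}$, and
\begin{equation}\label{2.1}
\mu_i(-\lambda)=-\mu_{4-i}(\lambda),\qquad 3\mu_i^2=\prod_{l\ne i}(\mu_i-\mu_l),\qquad \zeta:=\frac{\mu_1}{\mu_2}=\frac{\mu_2}{\mu_3}\in\{z,z^2\}.
\end{equation}

A tilde marks the quantities belonging to $\tilde L:=D^3+QD+Q'-P$. We define
\begin{equation}\label{2.2}
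\langle\phi,\psi\rangle:=\phi\psi''-\phi'\psi'+\phi''\psi+Q\phi\psi,\qquad\text{so that}\qquad\langle\phi,\psi\rangle'=\phi\,L\psi+\psi\,\tilde L\phi.
\end{equation}
This is an $x$-independent nondegenerate pairing of the solutions to $\tilde L\phi=-\lambda\phi$ with the solutions to $L\psi=\lambda\psi$. The Wronskian $[\psi_1;\psi_2]:=\psi_1\psi_2'-\psi_1'\psi_2$ of two solutions to either equation solves the other one. For such solutions, direct expansion gives
\begin{equation}\label{2.3}
\langle[\psi_1;\psi_2],\psi_3\rangle=[\psi_1;\psi_2;\psi_3],\qquad
[[\psi_1;\psi_2];\phi]=\langle\phi,\psi_1\rangle\psi_2-\langle\phi,\psi_2\rangle\psi_1,
\end{equation}
where $[\,\cdot\,;\cdot\,;\cdot\,]$ is the $3$-Wronskian.

For $k\in\overline{\Omega_1}$ the left Jost solution is obtained by iterating
\begin{equation*}
f(k,x)=e^{kx}+\int_x^\infty E(k,x-y)\,(Qf'+Pf)(k,y)\,dy,\qquad E(k,s):=\frac{e^{ks}+ze^{zks}+z^2e^{z^2ks}}{3k^2}.
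\end{equation*}
The quantity $e^{-ks}E(k,s)$ is the second divided difference of $\mu\mapsto e^{(\mu-k)s}$ at the three roots. Hence it and all its derivatives are polynomially bounded for $s\le0$, locally uniformly in $k\in\overline{\Omega_1}$. The usual Volterra estimates (see \cite{ATU,BDT}) give the following for $l=0,1,2$.
\begin{enumerate}
\item[(i)] $f^{(l)}$ is analytic in $\Omega_1$ and smooth in $\overline{\Omega_1}$, including at $k=0$.
\item[(ii)] $e^{-kx}f^{(l)}-k^l$ and its $k$-derivatives decay faster than any power as $x\to+\infty$. For $k\neq0$, no other solution satisfies $e^{-kx}\psi^{(l)}\to k^l$ for $l=0,1,2$.
\item[(iii)] $e^{-kx}f^{(l)}=k^l[1+O(1/k)]$ as $k\to\infty$ in $\overline{\Omega_1}$.
\end{enumerate}
The right Jost solution $g$ has the same properties with $\Omega_3$ and $x\to-\infty$. We often omit the argument $x$.

The transmission coefficients $\Tl=1/\al$ and $\Tr=1/\ar$ are given by
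\begin{equation}\label{2.4}
\al(k):=\frac{\langle\tilde g(-k),f(k)\rangle}{3k^2},\quad k\in\overline{\Omega_1},\qquad
\ar(k):=\frac{\langle\tilde f(-k),g(k)\rangle}{3k^2},\quad k\in\overline{\Omega_3}.
\end{equation}
Indeed, evaluating the first pairing as $x\to-\infty$ shows that $\al$ is the coefficient of $e^{kx}$ in the asymptotics of $f$. For $k\in\partial\Omega_1$, the coefficient of the reflected wave $e^{k^*x}$ is likewise $\langle\tilde g(-k^*),f(k)\rangle/3(k^*)^2$. Thus the vanishing of the four reflection coefficients of \cite{ACTU} means that
\begin{equation}\label{2.5}
\langle\tilde g(-k^*),f(k)\rangle=0\quad\text{on }\partial\Omega_1,\qquad \langle\tilde f(-k^*),g(k)\rangle=0\quad\text{on }\partial\Omega_3.
\end{equation}
We call $(Q,P)$ \emph{reflectionless} if \eqref{2.5} holds. Nothing is assumed about the zeros of $\al$ and $\ar$ or about $k=0$. Note that \eqref{2.5} is the same condition for $L$ and for $\tilde L$.

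\begin{theorem}\label{t2.1}
Let $(Q,P)$ be reflectionless. Then:
\begin{enumerate}
\item[\rm(a)] $\Tl$ is rational and $\Tr=1/\Tl$.
\item[\rm(b)] $e^{-kx}f$ extends to a rational function of $k$ that equals $1$ at infinity and has an $x$-independent denominator, and $g=\Tl f$. For all but finitely many $k\in\mathbb C$, the extended $f$ and $g$ keep their asymptotics at $+\infty$ and $-\infty$, respectively.
\item[\rm(c)] The $3$-Wronskian of $f(\mu_1),f(\mu_2),f(\mu_3)$ is the Vandermonde determinant of the $\mu_i$, and
\begin{equation}\label{2.6}
[f(\mu_i);f(\mu_l)]=(\mu_l-\mu_i)\tilde f(\mu_i+\mu_l)\quad(i\ne l),\qquad\langle\tilde f(-\mu_i),f(\mu_l)\rangle=3\mu_i^2\delta_{il}.
\end{equation}
The same holds for $g$ and $\tilde g$.
\end{enumerate}
\end{theorem}

\begin{proof}
For nonreal $\lambda$ we let $h:=[\tilde f(-\mu_3);\tilde g(-\mu_1)]/(\mu_3-\mu_1)$. This solution to \eqref{1.1} is analytic in $\lambda$ and has boundary values on both sides of the real axis.

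Let $\lambda>0$, with the nonreal roots labeled $\mu_1,\mu_2$ in either order. By the uniqueness in (ii),
\[
[f(\mu_1);f(\mu_2)]=(\mu_2-\mu_1)\tilde f(-\mu_3),\qquad[\tilde g(-\mu_1);\tilde g(-\mu_2)]=(\mu_1-\mu_2)g(\mu_3).
\]
The first equality, with \eqref{2.3} and \eqref{2.5}, yields $h=\al(\mu_1)f(\mu_2)$. The second, with \eqref{2.3}, yields $\langle\tilde g(-\mu_2),h\rangle=3\mu_2^2\ar(\mu_3)$. For $\lambda<0$ we argue in the same way from $[g(\mu_2);g(\mu_3)]$ and $[\tilde f(-\mu_2);\tilde f(-\mu_3)]$. Thus
\begin{equation}\label{2.7}
\begin{cases}
h=\al(\mu_1)f(\mu_2),\quad \ar(\mu_3)=\al(\mu_1)\al(\mu_2),&\lambda>0,\\
h=\ar(\mu_3)g(\mu_2),\quad \al(\mu_1)=\ar(\mu_2)\ar(\mu_3),&\lambda<0.
\end{cases}
\end{equation}

Next we show that the smooth function $k^2\al(k)$ has a nonzero Taylor series at every point of $\overline{\Omega_1}$. In the interior this holds because $\al\to1$ at infinity. At the nonzero boundary points it follows from the first line of \eqref{2.7}, since $\ar(\mu_3)$ is analytic near $\lambda>0$ and is not identically zero.

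At the origin, let $\hat f(k)$ and $\hat g(k)$ be the formal Taylor series of $f(k)$ and $\tilde g(-k)$. The $3$-Wronskian of $\hat g(k),\hat g(zk),\hat g(z^2k)$ is independent of $x$. Letting $x\to-\infty$ in each coefficient shows that it is a nonzero Vandermonde determinant. Hence the Cauchy data of these three series form a basis of $\mathbb C((k))^3$. Expanding \eqref{2.5} along the two rays gives $\langle\hat g(zk),\hat f(k)\rangle=\langle\hat g(z^2k),\hat f(k)\rangle=0$. Since $\hat f\ne0$ and the pairing is nondegenerate, $\langle\hat g(k),\hat f(k)\rangle\ne0$, as required.

The same reasoning applies to $\ar$. So $k^2\al$ and $k^2\ar$ have finitely many zeros in their closed sectors, and near each zero their moduli are bounded below by a power of the distance to it.

We now define $\Phi(k,x)$ as $f/\al$ in $\Omega_1$, as $g$ in $\Omega_3$, and as $h/\ar(\mu_3)$ in $\Omega_2\cup\Omega_4$, where $k=\mu_2$. By \eqref{2.7}, $\Phi$ is continuous across the four rays outside a finite set. At the exceptional points it grows at most like a fixed power of the inverse distance. By (iii), $e^{-kx}\Phi\to1$ at infinity. Therefore $e^{-kx}\Phi=p_0(k,x)/q_0(k)$, where $p_0$ and $q_0$ are monic polynomials in $k$ of equal degree.

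Lagrange interpolation at finitely many points of $\Omega_1$ shows that, as $x\to+\infty$, the coefficients of $p_0$ converge and their first two derivatives tend to zero. The limit of $p_0$ is $q_0\Tl$. Interpolation in $\Omega_3$ gives the same at $-\infty$, with limit $q_0$. This proves (a) and (b).

The first identity in \eqref{2.6} holds by (ii) when $\mu_i+\mu_l\in\Omega_1$, and everywhere by continuation. The $3$-Wronskian is evaluated as $x\to+\infty$, and \eqref{2.3} then gives the second identity.
\end{proof}

\section{The poles and the dependency data}

In this section we describe the information carried by a pole of arbitrary order. We fix $\lambda_0\ne0$, let $\ep:=\lambda-\lambda_0$, and continue the $\mu_i$ analytically from $\lambda_0$. By a \emph{principal part} we mean a polynomial in $1/\ep$ without constant term. We write $o(\cdot)$ for the order of the pole at $\lambda_0$, and we use $\equiv$ for equality modulo the ring $\mathcal O$ of germs analytic at $\lambda_0$. We let $f_i:=f(\mu_i(\lambda),x)$.

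\begin{theorem}\label{t3.1}
Let $(Q,P)$ be reflectionless. Then:
\begin{enumerate}
\item[\rm(a)] There is a unique triple $(u,v,w)$ of $x$-independent principal parts such that
\begin{equation}\label{3.1}
y_1:=f_1,\qquad y_2:=f_2+uf_1,\qquad y_3:=f_3+vf_2+wf_1
\end{equation}
are analytic at $\lambda_0$. These three solutions are linearly independent at $\lambda_0$.
\item[\rm(b)] If $\lambda_0>0$, then $u=0$ and $vw=0$. If $\lambda_0<0$, then $v=0$ and $uw=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mu_1$ and $-\mu_3$ lie in $\overline{\Omega_1}$, both $f_1$ and $[f_1;f_2]=(\mu_2-\mu_1)\tilde f(-\mu_3)$ are analytic and nontrivial at $\lambda_0$. If $f_2$ has a pole, its leading coefficient therefore has zero Wronskian with $f_1(\lambda_0)$ and is a multiple of it. Subtracting and repeating, we obtain $y_2$. The same argument with the $3$-Wronskian removes the pole of $f_3$ by multiples of $y_1$ and $y_2$. The $3$-Wronskian of the $y_i$ is the Vandermonde determinant, which gives their independence and the uniqueness of the triple. We record that
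\begin{equation}\label{3.2}
f_2=y_2-uy_1,\qquad f_3=y_3-vy_2+(uv-w)y_1.
\end{equation}

Let $\lambda_0>0$. Then $\mu_2\in\overline{\Omega_1}$, so $u=0$. By Theorem~\ref{t2.1}, the quantities $[f_3;f_1]\equiv v[y_1;y_2]$ and $[f_3;f_2]\equiv-w[y_1;y_2]$ are $x$-independent multiples of $\tilde g(-\mu_2)$ and $\tilde g(-\mu_1)$. The latter two solutions are analytic and independent at $\lambda_0$. If $vw\neq0$, comparing leading coefficients would make them proportional there.

Let $\lambda_0<0$. Then $[f_1;f_3]=(\mu_3-\mu_1)\tilde f(-\mu_2)$ is analytic, so $v=0$. If $uw\ne0$, then \eqref{3.2} would make the independent solutions $g(\mu_2)$ and $g(\mu_3)$ both proportional to $y_1$ at $\lambda_0$.
\end{proof}

A \emph{data set} $\cD$ is an assignment of a triple of principal parts to each $\lambda_0\ne0$ that satisfies (b) and is nonzero only at finitely many points $\lambda_j$. Theorems~\ref{t2.1} and \ref{t3.1} attach a data set to every reflectionless pair. To a triple we associate
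\begin{equation}\label{3.3}
m:=\max\{o(u),o(w)\},\quad n:=\max\{o(v),o(uv-w)\},\quad U:=\begin{bmatrix}1&u&w\\0&1&v\\0&0&1\end{bmatrix},\quad\Lambda:=U\mathcal O^3.
\end{equation}
If $u,v,w$ are arbitrary meromorphic germs, column operations over $\mathcal O$ reduce them to principal parts without changing $\Lambda$, $m$, or $n$. The reduced coefficients are polynomials in the original ones.

We say that a function $\psi(k)$, meromorphic in $\mathbb C$, \emph{obeys} $\cD$ if it is analytic at $k=0$ and the combinations \eqref{3.1} formed from $\psi$ are analytic at every $\lambda_0\neq 0$. In particular, $f$ obeys its own data set.

We remark that the triple $(0,0,c/\ep)$ says that $f(\mu_1)$ is a multiple of $g(\mu_3)$ at $\lambda_0$. This is the relation defining a dependency constant in \cite{ACTU}.

\section{The inverse scattering problem}

In this section we recover the potentials from $\cD$ and determine which data sets occur. With $\mu_{ij}:=\mu_i(\lambda_j)$, we let
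\begin{equation}\label{4.1}
F(k):=\prod_j(k-\mu_{2j})^{m_j}(k-\mu_{3j})^{n_j},\qquad G(k):=\prod_j(k-\mu_{1j})^{m_j}(k-\mu_{2j})^{n_j},
\end{equation}
and $\N:=\sum_j(m_j+n_j)$. By \eqref{3.2}, $\psi$ obeys $\cD$ if and only if $F\psi$ is entire and the following $\N$ residues at the points $\lambda_j$ vanish:
\begin{equation}\label{4.2}
\begin{cases}
\Res\ \ep^l\,[\psi(\mu_2)+u\psi(\mu_1)],&0\le l<m_j,\\
\Res\ \ep^l\,[\psi(\mu_3)+v\psi(\mu_2)+w\psi(\mu_1)],&0\le l<n_j.
\end{cases}
\end{equation}
Let $\varphi_1(x),\dots,\varphi_\N(x)$ be the residues \eqref{4.2} for $\psi=e^{kx}/F(k)$. They are exponential polynomials. They are linearly independent, because their terms in $e^{\mu_{2j}x}$ for the first line and in $e^{\mu_{3j}x}$ for the second line form a basis of $\ker F(D)$, and the system is triangular. We call these terms their \emph{leading parts}.

Let $V$ be the span of the $\varphi_l$ and $\tau$ their Wronskian. We call $\cD$ \emph{regular} if $\tau$ has no real zeros. The monic operator with kernel $V$ is
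\begin{equation}\label{4.3}
K\psi:=\frac{[\varphi_1;\dots;\varphi_\N;\psi]}{\tau}=\left(D^\N+A_{\N-1}D^{\N-1}+\dots+A_0\right)\psi,\qquad A_{\N-1}=-\frac{\tau'}{\tau}.
\end{equation}
With $A_{-1}:=0$ we define
\begin{equation}\label{4.4}
Q:=3\left(\tau'/\tau\right)',\qquad P:=3\left(A_{\N-1}A_{\N-1}'-A_{\N-1}''-A_{\N-2}'\right).
\end{equation}

\begin{theorem}\label{t4.1}
\begin{enumerate}
\item[\rm(a)] We have $\tau(x_0)=0$ if and only if there is a nonzero rational function $r$, with $r(\infty)=0$, such that $e^{kx_0}r(k)$ obeys $\cD$.
\item[\rm(b)] Suppose that regular data sets with fixed points $\lambda_j$ and bounded $m_j,n_j$ converge coefficientwise to a data set that is not regular. Then their potentials $Q$ are not uniformly bounded on $\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a polynomial $p$, the residues \eqref{4.2} of $e^{kx_0}p/F$ are the numbers $(p(D)\varphi_l)(x_0)$. Taking $\deg p<\N$ gives (a).

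The description \eqref{4.2} remains valid if $m_j$ and $n_j$ are replaced by larger integers. By (a), this does not move the zeros of $\tau$. Off those zeros it does not change $Ke^{kx}/F$, so it changes $A_{\N-1}$ only by a constant. We may thus use the same integers for the whole sequence, and then $\tau$ depends polynomially on the data. The potentials converge off the zeros of the limiting $\tau$, and their limit has a double pole at a real zero.
\end{proof}

\begin{theorem}\label{t4.2}
\begin{enumerate}
\item[\rm(a)] The map $(Q,P)\mapsto\cD$ is a bijection from the reflectionless Schwartz pairs onto the regular data sets, and its inverse is \eqref{4.4}. The potentials and all their derivatives decay exponentially, and
\begin{equation}\label{4.5}
f=\frac{Ke^{kx}}{F(k)},\qquad g=\frac{Ke^{kx}}{G(k)},\qquad\Tl(k)=\frac{F(k)}{G(k)}.
\end{equation}
\item[\rm(b)] The reflectionless transmission coefficients are exactly the ratios $F/G$ in which $(m_j,n_j)$ is arbitrary for nonreal $\lambda_j$, has the form $(0,d)$ or $(d,d)$ for $\lambda_j>0$, and has the form $(d,0)$ or $(d,d)$ for $\lambda_j<0$.
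\item[\rm(c)] At a nonreal point, the triples with given $(m,n)$ form a variety with exactly $\min\{m,n\}+1$ irreducible components, each isomorphic to a Zariski-open subset of $\mathbb C^{m+n}$. The regular data sets are dense among the data sets with a given $\Tl$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\cD$ be regular. By \eqref{3.2} and \eqref{4.2}, $V$ is spanned by the residues of $\sum_ic_ie^{\mu_ix}/F(\mu_i)$ with $c\in\Lambda$, taken at all the $\lambda_j$. On these residues $D^3$ acts by $c\mapsto\lambda c$, so $D^3V\subset V$. Hence $KD^3$ is right divisible by $K$, that is, $KD^3=LK$. Comparing coefficients gives $L=D^3+QD+P$ with \eqref{4.4}.

As $x\to+\infty$, each $\varphi_l$ equals its leading part up to terms of strictly smaller exponential order. This is also true for real $\lambda_j$, because the conditions of Theorem~\ref{t3.1}(b) remove the entry linking two roots with equal real parts. We divide each column in \eqref{4.3} by its leading exponential and use Cramer's rule. It follows that the coefficients of $K$ tend exponentially to those of $F(D)$, together with all their derivatives.

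For $x\to-\infty$ we use another basis of $V$. The largest pole order in the first row of $U$ is $m$, the largest among the $2\times2$ minors of its first two rows is $n$, and $\det U=1$. Column reduction over $\mathcal O$ therefore gives a basis of $\Lambda$ of the form
\[
c^{(1)}=(\ep^{-m},*,*)^T,\qquad c^{(2)}=(0,\ep^{m-n},*)^T,\qquad c^{(3)}=(0,0,\ep^n)^T.
\]
For real $\lambda_j$ only one of $u,v,w$ is nonzero, and we can take the starred entry linking two roots with equal real parts to be zero. Consider the elements of $V$ given by $\ep^lc^{(1)}$ with $0\le l<m$ and by $\ep^lc^{(2)}$ with $0\le l<n$. Their terms in $e^{\mu_1x}$ and $e^{\mu_2x}$, respectively, dominate at $-\infty$ and, over all $j$, form a basis of $\ker G(D)$. These $\N$ elements are thus a basis of $V$, and $K\to G(D)$ exponentially as $x\to-\infty$.

Consequently $Q$ and $P$ decay as claimed, and (ii) gives the first two formulas in \eqref{4.5}. Since $f$ and $g$ are proportional, evaluating the pairings in \eqref{2.4} and \eqref{2.5} at $\mp\infty$ shows that $(Q,P)$ is reflectionless with $\Tl=F/G$. Since $KV=0$, the function $f$ obeys $\cD$. By the uniqueness in Theorem~\ref{t3.1}, $\cD$ is the data set of $(Q,P)$.

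Conversely, let $(Q,P)$ be reflectionless with data set $\cD$. By Theorem~\ref{t2.1}, $Fe^{-kx}f$ is a monic polynomial of degree $\N$ in $k$ with coefficients smooth in $x$. By \eqref{4.2}, the corresponding differential operator annihilates the $\N$ independent functions $\varphi_l$. Abel's formula shows that $\tau$ has no real zeros, and the operator is $K$. Hence $(Q,P)$ is given by \eqref{4.4}.

(b), (c) The function $\Tl$ determines $m_j$ as its pole order at $\mu_{1j}$ and $n_j$ as its zero order at $\mu_{3j}$. The restrictions at real $\lambda_j$ come from Theorem~\ref{t3.1}(b).

At a nonreal point, the involution $(u,v,w)\mapsto(v,u,uv-w)$ lets us assume $m\le n$. The triples whose integers \eqref{3.3} are at most $m$ and $n$ are then described by $o(u),o(w)\le m$ and $o(v),o(uv)\le n$. They form the union of the linear spaces
\[
\{o(u)\le l,\quad o(v)\le n-l,\quad o(w)\le m\},\qquad 0\le l\le m.
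\]
These spaces are distinct and have dimension $m+n$. In each of them, equality in \eqref{3.3} is a nonempty Zariski-open condition.

Finally, replace every triple by $(su,sv,s^2w)$. Then $\tau$ is a polynomial in $s$, and at $s=0$ it is a nonzero multiple of an exponential. Its zero set in $(x,s)\in\mathbb R\times\mathbb C$ is real analytic with finite fibers over $x$, so it has dimension at most one. Hence the scaled data set is regular for almost every $s\in\mathbb C$.
\end{proof}

\begin{example}
Let $\lambda_1$ be nonreal and $(m,n)=(1,1)$, so that $\Tl=(k-\mu_3)/(k-\mu_1)$. The two components are $u=0$ and $v=0$. Up to a multiple of an exponential they give, respectively,
\[
\tau=e^{\mu_3x}+ae^{\mu_2x}+be^{\mu_1x},\qquad\tau=e^{-\mu_1x}+ae^{-\mu_2x}+be^{-\mu_3x},\qquad b\ne0.
\]
The components meet at $a=0$, where we have the $1$-soliton of \cite{ACTU}. Thus, even for a simple pole of $\Tl$, one dependency constant does not describe all the potentials.
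\end{example}

We remark that the number $\min\{m,n\}+1$ is Kostant's partition function for $SL_3$. It is familiar from the intersections of semi-infinite orbits studied by Mirkovi\'c and Vilonen \cite{MV}.

For a polynomial $\theta(k)$, we define $\cD^\theta$ by declaring that $\psi$ obeys $\cD^\theta$ when $e^\theta\psi$ obeys $\cD$. Its triples are the reductions of
\begin{equation}\label{4.6}
(au,\,bv,\,abw),\qquad a:=e^{\theta(\mu_1)-\theta(\mu_2)},\quad b:=e^{\theta(\mu_2)-\theta(\mu_3)}.
\end{equation}
Its space $V$ is obtained by replacing $e^{kx}$ with $e^{kx+\theta(k)}$. In particular, $\theta=kx_0$ is a translation in $x$.

\begin{theorem}\label{t4.3}
Let $\omega(k)=9k^5$ for the flow \eqref{1.2} and $\omega(k)=3ik^2$ for the flow \eqref{1.4}. Let the initial potentials be reflectionless with data set $\cD$. Then the unique maximal solution that is $C^1$ in $t$ with values in the Schwartz class is given by $\cD^{t\omega}$. It exists exactly on the largest interval containing $t=0$ on which $\cD^{t\omega}$ is regular.
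\end{theorem}

\begin{proof}
The functions spanning $V$ satisfy $\varphi_t=\omega(D)\varphi$. So $K_t+K\omega(D)$ annihilates $V$ and equals $BK$ for a differential operator $B$. This gives $L_t=[B,L]$, and $B\to\omega(D)$ as $x\to+\infty$. Both $[B,L]$ and $[A,L]$ have order at most one. If $B-A$ were nonzero, its leading coefficient would therefore be constant, although it vanishes at $+\infty$. Hence $B=A$.

Conversely, along a Schwartz solution we have $f_t=Af-\omega f$, and the reflection coefficients change only by exponential factors \cite[Sections 2 and 6]{ACTU}. The potentials thus stay reflectionless. The Cauchy data of $e^{t\omega}f$ at $x=0$ satisfy a linear system in $t$ whose coefficients are polynomials in $\lambda$. So $e^{t\omega}f$ obeys $\cD$ for all $t$, and Theorem~\ref{t4.2} completes the proof.
\end{proof}

\section{The reductions and the selfadjoint case}

In this section we express the reductions of \eqref{1.1} in terms of the data. For $\nu=0,1,2$ we define $\cD^{[\nu]}$ as follows. If $\cD$ has the triple $(u,v,w)$ at $\lambda_0$, then $\cD^{[\nu]}$ has at $-\lambda_0$ the triple
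\begin{equation}\label{5.1}
\left(-\zeta^\nu v,\ -\zeta^\nu u,\ \zeta^{2\nu}(uv-w)\right)(-\lambda),\qquad\zeta=\zeta(\lambda_0).
\end{equation}

\begin{theorem}\label{t5.1}
Let $(Q,P)$ be reflectionless with data set $\cD$. Then:
\begin{enumerate}
\item[\rm(a)] The data set of $\tilde L$ is $\cD^{[2]}$.
\item[\rm(b)] We have $P=0$, $P=Q'$, or $P=Q'/2$ if and only if $\cD=\cD^{[\nu]}$ with $\nu=0$, $1$, or $2$, respectively.
\item[\rm(c)] $Q$ and $P$ are real if and only if no $\lambda_j$ is real and the triple at each $\lambda_j^*$ is $(u,v,w)(\lambda^*)^*$, where $(u,v,w)$ is the triple at $\lambda_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The basis dual to $y_1,y_2,y_3$ is analytic at $\lambda_0$. By \eqref{2.6}, its members are $\sum_i(U^{-1})_{li}\tilde f(-\mu_i)/3\mu_i^2$. The rows of $U^{-1}$ are $(1,-u,uv-w)$, $(0,1,-v)$, and $(0,0,1)$. With \eqref{2.1} this gives (a), and hence the case $\nu=2$ of (b). It also shows that, at every $\lambda_0\ne0$, the triples for $k\tilde f$ and $\tilde f/k$ are those of $\cD^{[0]}$ and $\cD^{[1]}$.

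If $P=0$, then $\tilde LD=DL$. So $k\tilde f=f'$, and $\cD=\cD^{[0]}$. Conversely, suppose that $\cD=\cD^{[0]}$. Choose $b(x)$ so that $k\tilde f-f'-bf=e^{kx}O(1/k)$. This function obeys $\cD$, so it vanishes by Theorem~\ref{t4.1}(a). Hence $\tilde L(D+b)=(D+b)L$. The coefficients of $D^2$ give $b'=0$, and those of $D$ then give $P=0$. Interchanging $L$ and $\tilde L$ proves the case $\nu=1$.

The conjugate potentials have the Jost solution $f(k^*)^*$. For nonreal $\lambda$, conjugation preserves the ordering of the roots. For real $\lambda$, it interchanges the two nonreal roots, and hence the two entries of which at most one may be nonzero. This proves (c).
\end{proof}

We remark that \eqref{5.1} involves one point at a time. By contrast, the restrictions in \cite[Example 5.3]{ACTU} involve all the poles.

The operator $iL$ on $H^3(\mathbb R)$ is selfadjoint exactly when $Q$ is real and $\re P=Q'/2$. Equivalently, $\tilde L$ is the complex conjugate of $L$. This covers the real solutions to \eqref{1.5} and to the Kaup--Kupershmidt equation. For a germ $\phi$ we write $\phi^\flat(\lambda):=\phi(-\lambda^*)^*$.

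\begin{theorem}\label{t5.2}
The reflectionless pairs with $iL$ selfadjoint correspond bijectively to the following choices.
\begin{enumerate}
\item[\rm(a)] Finitely many nonzero imaginary points $\lambda_j$, each with the triple $(0,0,-3\mu_{3j}^2c_j^2/\ep)$, where $c_j>0$ is arbitrary.
\item[\rm(b)] Finitely many nonreal points $\lambda_j$ with $\re\lambda_j>0$, each with a triple $(u_j,0,0)$, where $u_j$ is an arbitrary nonzero principal part of any order. The point $-\lambda_j^*$ then carries the triple $(0,-\zeta(\lambda_j)u_j^\flat,0)$.
\end{enumerate}
Every such data set is regular, and both flows of Theorem~\ref{t4.3} exist for all real $t$.
\end{theorem}

\begin{proof}
Suppose that $iL$ is selfadjoint. By Theorem~\ref{t5.1}(a), the triple at a nonreal $\lambda_0$ determines the triple at $-\lambda_0^*$ by conjugating \eqref{5.1}.

Let $\re\lambda_0>0$ and $n>0$. By \eqref{3.2}, the leading coefficient of $f_3$ is a combination of $y_1$ and $y_2$. It decays exponentially at $+\infty$, because $\re\mu_1\le\re\mu_2<0$. It is also a multiple of $g(\mu_3)$, which decays at $-\infty$. Then $\lambda_0$ would be an eigenvalue of $L$ off the imaginary axis, which is impossible. Hence $v=w=0$, and the whole triple vanishes if $\lambda_0>0$. Applying this also to $\tilde L$ gives the form in (b).

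Let $\lambda_0$ be imaginary, so that $\tilde f(-\mu_3)=y_1^*$ at $\lambda_0$. Choose $\chi\in C_c^\infty$ with $\int y_1^*\chi\ne0$, and let $\ep>0$ be small. To the left of the support of $\chi$, the function $(L-\lambda)^{-1}\chi$ is a multiple of $f_3$. Integrating \eqref{2.2} determines the multiple:
\[
(L-\lambda)^{-1}\chi=-\frac{f_3}{3\mu_3^2}\int_{\mathbb R}\tilde f(-\mu_3)\,\chi\,dx.
\]
By the spectral theorem, $\ep(L-\lambda)^{-1}\chi\to-\Pi\chi$ in $L^2$ as $\ep\downarrow0$, where $\Pi$ is the orthogonal projection onto $\ker(L-\lambda_0)$. Thus $n\le1$, and
\[
\Pi\chi=\frac{\Res f_3}{3\mu_3^2}\int_{\mathbb R} y_1^*\chi\,dx.
\]
This holds first on a half line and then on $\mathbb R$, since both sides solve \eqref{1.1}. In particular, $\Res f_3\in L^2$. By \eqref{4.5}, $y_2=e^{\mu_2x}[1+o(1)]$ at $+\infty$, with $\mu_2$ imaginary. So \eqref{3.2} forces $v=0$, and then $u=0$ by the symmetry. Writing $w=c/\ep$, we get either $c=0$ or $c=-3\mu_3^2/\|y_1\|^2$. This is (a).

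Conversely, let $\cD$ be as in (a) and (b). Suppose that $\psi=e^{kx_0}r(k)$ obeys $\cD$, with $x_0$ real and $r$ rational with $r(\infty)=0$. Let $\psi^\sharp(k):=\psi(-k^*)^*$ and $H:=\psi\psi^\sharp$. Then $H$ is rational, is $O(k^{-2})$ at infinity, and equals $|r|^2$ on the imaginary axis, where it has no poles. We compute its residues in the left half plane.

At a point of type (b), we have $\psi(\mu_2)\equiv-u_j\psi(\mu_1)$ and $\psi^\sharp(\mu_1)\equiv\zeta^2u_j\psi^\sharp(\mu_2)$. Hence $H(\mu_1)/\mu_1^2+H(\mu_2)/\mu_2^2\equiv0$. Since $dk=d\lambda/3k^2$, the residues of $H$ at $\mu_{1j}$ and $\mu_{2j}$ cancel. At a point of type (a), the residue of $\psi$ at $k=\mu_{3j}=-\mu_{1j}^*$ is $c_j^2\psi(\mu_{1j})$. The residue of $H$ at $\mu_{1j}$ is therefore $-c_j^2|\psi(\mu_{1j})|^2$. Cauchy's theorem gives
\[
\frac1{2\pi}\int_{\mathbb R}|r(is)|^2ds+\sum_{\text{type (a)}}c_j^2|\psi(\mu_{1j})|^2=0.
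\]
So $r=0$, and $\cD$ is regular by Theorem~\ref{t4.1}(a). By construction $\cD$ is the conjugate of $\cD^{[2]}$, so $iL$ is selfadjoint.

Both choices of $\omega$ satisfy $\omega(-k^*)^*=-\omega(k)$. Hence \eqref{4.6} preserves the forms (a) and (b), and Theorem~\ref{t4.3} gives global existence.
\end{proof}

\section{Real solutions to the Sawada--Kotera equation}

In this section $Q$ is real and $P=0$. The operator $iL$ is then not selfadjoint, and regularity depends on the mutual position of the poles. By Theorem~\ref{t5.1}, $\cD$ is determined by its triples in the open first quadrant and at points $i\eta^3$ with $\eta>0$. The former are unrestricted. The latter satisfy
\begin{equation}\label{6.1}
u=-v^\flat,\qquad w=(uv-w)^\flat.
\end{equation}
The Sawada--Kotera hierarchy acts by $\cD\mapsto\cD^\theta$, where $\theta$ runs over the real odd polynomials, and $\theta=9tk^5$ gives \eqref{1.3}. We say that $Q$ is \emph{bounded under the hierarchy} if all these $\cD^\theta$ are regular and their potentials are bounded uniformly in $x$ and $\theta$.

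Given the points $\lambda_j$ in the open first quadrant and the integers $n_j$, we let $\cH$ be the real vector space of the even real rational functions $H$ such that, for real $s$,
\begin{equation}\label{6.2}
H(is)=\re\sum_j\sum_{l=0}^{n_j-1}b_{jl}\,\frac{\partial^l}{\partial\lambda^l}\left[\frac{s^2}{s^2+\mu_2^2}-\frac{s^2}{s^2+\mu_3^2}\right]_{\lambda=\lambda_j},\qquad b_{jl}\in\mathbb C.
\end{equation}
Equivalently, $\cH$ consists of the even real rational functions that vanish at infinity, have poles only at $\pm\mu_{2j},\pm\mu_{3j}$ and their conjugates, of order at most $n_j$, and satisfy
\begin{equation}\label{6.3}
H(\mu_2)+H(\mu_3)\equiv0\quad\text{at each }\lambda_j.
\end{equation}
To see this, note that the sum of $k^2/(k^2-\mu_i^2)$ over $k,zk,z^2k$ is $3k^6/(k^6-\lambda^2)$ for every $i$. So the functions \eqref{6.2} satisfy \eqref{6.3}. They have arbitrary principal parts of order at most $n_j$ at the $\mu_{3j}$, and those principal parts determine $H$.

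\begin{theorem}\label{t6.1}
A real reflectionless potential $Q$ with $P=0$ is bounded under the hierarchy if and only if both of the following hold.
\begin{enumerate}
\item[\rm(a)] Each nonzero triple at a point $i\eta^3$ is $(0,0,c/\ep)$ with $c<0$, and each triple in the open first quadrant has the form $(0,v,0)$.
\item[\rm(b)] The only $H\in\cH$ that is nonnegative on the imaginary axis is $H=0$.
\end{enumerate}
Moreover, every data set having the symmetries above and satisfying {\rm(a)} and {\rm(b)} is regular. It gives a global solution to \eqref{1.3} with a bound depending only on $\Tl$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The hierarchy, which includes the translations, preserves (a), (b), and $\Tl$. It is therefore enough to show that $\tau(0)\neq0$ and to bound $Q(0)$ in terms of $\Tl$.

Let $r$ be a real rational function that is finite at infinity and obeys $\cD$, and let $H(k):=r(k)r(-k)$. At a point $\lambda_j$ in the open quadrant, \eqref{5.1} gives
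\[
r(\mu_3)\equiv-v\,r(\mu_2),\qquad r(-\mu_2)\equiv v\,r(-\mu_3),
\]
and $r$ is analytic at $\pm\mu_1$, $\mu_2$, and $-\mu_3$. Hence $H$ satisfies \eqref{6.3}.

At a point $i\eta^3$ we have $\mu_3=\eta e^{i\pi/6}=-\mu_1^*$. So $H$ has the residue $-c|r(\mu_1)|^2/3\mu_3^2$ at $k=\mu_3$. This is also the residue of
\[
\frac{\beta k^2}{k^4-\eta^2k^2+\eta^4},\qquad\beta:=-\frac{2c\,|r(\mu_1)|^2}{\sqrt3\,\eta}\ge0.
\]
Subtracting these terms and $r(\infty)^2$ from $H$ leaves some $H_0\in\cH$. On the imaginary axis we get
\begin{equation}\label{6.4}
r(\infty)^2+H_0(is)=|r(is)|^2+\sum_l\frac{\beta_ls^2}{s^4+\eta_l^2s^2+\eta_l^4}.
\end{equation}

If $\tau(0)=0$, Theorem~\ref{t4.1}(a) provides $r\ne0$ with $r(\infty)=0$. Since $\cD$ is invariant under conjugation, we may take $r$ real. Then \eqref{6.4} and (b) give $H_0=0$ and hence $r=0$, a contradiction. So $\cD$ is regular.

Now take $r=f(k,0)$, so that $H_0\ge-1$ on the imaginary axis. The set of such $H_0$ is bounded in the finite-dimensional space $\cH$, since otherwise a normalized limit would contradict (b). By \eqref{6.4}, the $\beta_l$ are bounded as well. Substituting $f=e^{kx}(1+u_1/k+u_2/k^2+\cdots)$ in \eqref{1.1} gives $Q=-3u_1'$ and $u_2=u_1^2/2-u_1'$. Therefore
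\[
H(k)=1+\frac{2\,Q(0)}{3k^2}+O(k^{-4}).
\]
Thus $Q(0)$ is a fixed linear function of $H_0$ and the $\beta_l$, and it is bounded.

\emph{Necessity.} Let $\mathcal C$ be the coefficientwise closure of the set of all $\cD^\theta$. By Theorem~\ref{t4.1}(b), every member of $\mathcal C$ is regular.

By Hermite interpolation, a real odd $\theta$ can have arbitrary finite jets at the three roots of each $\lambda_j$ in the open quadrant. At the same time it can have an arbitrary jet at $\mu_1(i\eta^3)$ and a zero jet at $\mu_2(i\eta^3)$. Passing to limits, we see that $\mathcal C$ contains the data sets \eqref{4.6} with arbitrary $a,b\in\mathcal O$, chosen independently at the different points, except that $b=a^\flat$ at $i\eta^3$. In particular, we may delete any triple. We show that $\mathcal C$ has a nonregular member if (a) or (b) fails.

\emph{Step 1: the imaginary points.} The function $r=k/(k^2-\sqrt3\eta k+\eta^2)$ satisfies $\Res r(\mu_3)=3\eta^2$ and $r(\mu_1)=-1/(2\sqrt3\eta)$ at $\lambda=i\eta^3$. So the data set generated by the single triple
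\begin{equation}\label{6.5}
(0,\,0,\,6\sqrt3\,\eta^3/\ep)
\end{equation}
is not regular.

For a nonzero triple at $i\eta^3$, \eqref{6.1} gives $m=n$ and $o(u)=o(v)$. Since $o(uv)\le m$, we get $o(u)\le m/2$ and $o(w)=m$. If $m=1$, the triple is $(0,0,c/\ep)$ with $c$ real. When $c>0$, a constant $a$ turns it into \eqref{6.5}.

If $m\ge2$, take $a=s+\kappa\ep^{m-1}/s$ with $s>0$ and $\kappa\in\mathbb C$. Note that $\ep^\flat=-\ep$. Then $au\equiv su$ and $a^\flat v=sv+v_0$, where $v_0:=\kappa^*(-\ep)^{m-1}v/s$ is analytic. Removing $v_0$ by a column operation changes the third entry to
\[
aa^\flat w-auv_0\equiv s^2w+\kappa\ep^{m-1}w+\kappa^*(-\ep)^{m-1}(w-uv)\equiv s^2w+\frac{2\re(\kappa w_m)}{\ep}.
\]
Here $w_m\ne0$ is the leading coefficient of $w$, and we have used \eqref{6.1}. With a suitable $\kappa$, the limit $s\to0$ is \eqref{6.5}. So (a) holds at the imaginary points.

\emph{Step 2: a nonnegative $H$ produces a singularity.} Fix indices $i<l$. Let $H\neq0$ be as in \eqref{6.2}, but with $\mu_i,\mu_l$ in place of $\mu_2,\mu_3$, and suppose that $H\geq0$ on the imaginary axis. Let $d_j\le n_j$ be the order of its pole at $\mu_{ij}$, which is also the order at $\mu_{lj}$. Let
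\[
q_1(k):=\prod_j\left[(k-\mu_{lj})(k-\mu_{lj}^*)(k+\mu_{ij})(k+\mu_{ij}^*)\right]^{d_j}.
\]
Then $H(k)q_1(k)q_1(-k)$ is an even real polynomial that is nonnegative on the imaginary axis. Splitting its zeros, we write it as $p_1(k)p_1(-k)$ with $p_1$ real.

The function $r:=p_1/q_1$ vanishes at infinity and satisfies $H(k)=r(k)r(-k)$. When $d_j>0$, it is finite and nonzero at $\mu_{ij}$. Let $\gamma_j$ be the principal part of $-r(\mu_l)/r(\mu_i)$ at $\lambda_j$, so that $o(\gamma_j)=d_j$. Then
\[
r(\mu_l)+\gamma_jr(\mu_i)\equiv0,\qquad r(-\mu_i)-\gamma_jr(-\mu_l)\equiv\frac{H(\mu_i)+H(\mu_l)}{r(\mu_i)}\equiv0.
\]
Thus $r$ obeys the symmetric data set whose matrix $U$ at $\lambda_j$ has the single off-diagonal entry $\gamma_j$, in position $(i,l)$. By Theorem~\ref{t4.1}(a), that data set is not regular.

\emph{Step 3: one simple point.} Let $\alpha:=\arg\lambda\in(0,\pi/2)$. Let $\mu$ be the root other than $\mu_i$ and $\mu_l$, and write $\rho:=-\mu^2=|\rho|e^{i\vartheta}$ and $s^2=|\rho|e^\sigma$. Since $(s^2+\mu_i^2)(s^2+\mu_l^2)=s^4+\rho s^2+\rho^2$, the functions in Step 2 are
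\begin{equation}\label{6.6}
H(is)=\re\frac{B}{1+2\cosh(\sigma-i\vartheta)},\qquad B\in\mathbb C.
\end{equation}
The denominator traces a curve symmetric about the real axis, and $\sin\vartheta\ne0$. This curve lies in a closed half plane through the origin exactly when its real part $1+2\cosh\sigma\cos\vartheta$ does not change sign. So a nonzero nonnegative $H$ exists unless $-1/2<\cos\vartheta<0$, that is, unless
\begin{equation}\label{6.7}
0<\cos(2\arg\mu)<1/2.
\end{equation}
For $\mu=\mu_1,\mu_2,\mu_3$, the angle $2\arg\mu$ equals $(2\alpha-2\pi)/3$, $(2\alpha+2\pi)/3$, $2\alpha/3$, respectively. Hence \eqref{6.7} fails for $\mu_2$ and $\mu_3$. It holds for $\mu_1$ exactly when $\alpha>\pi/4$.

\emph{Step 4: the open quadrant.} If $u\ne0$, we take $b=0$ and $a$ a multiple of $\ep^{o(u)-1}$. This shows that $\mathcal C$ contains $(c/\ep,0,0)$ for every $c\in\mathbb C$. If $u=0$ and $w\ne0$, we take $b=s$ and $a$ a fixed multiple of $\ep^{o(w)-1}/s$, and let $s\to0$. This gives $(0,0,c/\ep)$ for every $c$. In both cases, Steps 2 and 3 produce a nonregular member of $\mathcal C$. So (a) holds.

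Finally, $bv$ runs through all principal parts of order at most $n_j$. If (b) failed, Step 2 with $(i,l)=(2,3)$ would again produce a nonregular member of $\mathcal C$.
\end{proof}

We remark that the necessity concerns the whole hierarchy. When (b) fails, particular choices of the data may still give a global solution to the single equation \eqref{1.3}, and we do not classify those choices.

If there are no points in the open quadrant, then $\cH=\{0\}$ and we recover the $\N$-soliton solutions of \cite{H,ACTU}. Each point in the open quadrant adds a breather. The next theorem shows what (b) allows. Note that (b) does not involve the imaginary points, so solitons can always be added.

\begin{theorem}\label{t6.2}
\begin{enumerate}
\item[\rm(a)] Condition {\rm(b)} of Theorem~\ref{t6.1} forces $\pi/4<\arg\lambda_j<\pi/2$ for every $j$. For a single point with $n_1=1$, this inequality is also sufficient.
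\item[\rm(b)] Fix any distinct positive numbers $\eta_1,\dots,\eta_J$ and any positive integers $n_1,\dots,n_J$. The condition holds whenever each $\lambda_j$ is in the open quadrant and close enough to $i\eta_j^3$. Thus \eqref{1.3} has real, globally bounded, reflectionless solutions with any number of poles of any prescribed multiplicities.
\item[\rm(c)] There are two simple points, each satisfying the inequality in {\rm(a)}, for which the condition fails. Each point alone gives a bounded solution for every choice of $v$, but some data set with both points is not regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Step 3 above.

Suppose that (b) is false. Then there are configurations tending to the $i\eta_j^3$ that have nonnegative functions \eqref{6.2} with $\max|b_{jl}|=1$. We may assume that the $b_{jl}$ converge. Let $y:=s^2$. Since $\mu_{2j}^2\to-\eta_j^2$ from the upper half plane and $\mu_{3j}^2\to\eta_j^2e^{i\pi/3}$, the functions $H(is)/y$ converge as distributions on $y>0$ to
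\[
\re\sum_{j,l}\hat b_{jl}\,(y-\eta_j^2+i0)^{-l-1}+\text{a smooth function}.
\]
Here the $\hat b_{jl}$ are related to the limits of the $b_{jl}$ by an invertible triangular map.

The limit is nonnegative, so it is a measure. Local integrability away from the points $\eta_j^2$, up to those points, forces $\re\hat b_{jl}=0$ for all $l$. The absence of derivatives of delta functions then forces $\hat b_{jl}=0$ for $l\ge1$. So only the limits $b_{j0}=i\beta_j$ remain, with $\beta_j$ real, and the limit distribution is
\[
\sum_j\beta_j\left[\pi\,\delta(y-\eta_j^2)-\frac{\sqrt3\,\eta_j^2}{2\,(y^2+\eta_j^2y+\eta_j^4)}\right].
\]
The point masses require $\beta_j\ge0$, and the smooth part then requires $\beta_j=0$. This contradicts the normalization.

For (c), start with $\arg\lambda_1=\pi/4$. Then $\cos\vartheta=0$, and $B=1$ in \eqref{6.6} gives a function $H_1$ that is positive for $s>0$. Take any $\lambda_2$ with $\pi/4<\arg\lambda_2<\pi/2$. Its functions \eqref{6.6} behave like $s^2\re(B/\rho)$ as $s\to0$ and like $s^{-2}\re(B\rho)$ as $s\to\infty$. Since $\cos\vartheta\ne0$ for $\lambda_2$, a real $B$ of the right sign makes both coefficients positive. Call the resulting function $H_2$.

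For small $\delta>0$, the function $(H_1+\delta H_2)(is)\,(1+s^4)/s^2$ is continuous and strictly positive on $[0,\infty]$. It remains so when $\arg\lambda_1$ is increased slightly. Step 2 then gives a data set that is not regular.
\end{proof}

\end{document}
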